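\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Best Approximate Equilibria and Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a game with many players and a fixed number of actions, an approximate Nash equilibrium of nearly optimal welfare can be found in time $N^{O(\log\log\log N)}$, where $N$ is the size of the payoff table. This paper shows that the triple logarithm is necessary under the Gap Exponential Time Hypothesis. The lower bound holds for every approximation error below one, and even for telling welfare near one from welfare near zero. With polynomially many actions, the complexity is $N^{\Theta(\log\log N)}$.
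\end{abstract}

\section{Introduction}

We determine how long it takes to find a good approximate Nash equilibrium in a game with many players. The game has $n$ players with $m$ actions each and is given by its table of $N=nm^n$ payoffs. For fixed $m$, we show that the problem requires time $(\log n)^{\Omega(mn)}$, unless the Gap Exponential Time Hypothesis fails. The implied constant does not depend on $m$, and exhaustive search attains the bound. In terms of the input size, the complexity is $N^{\Theta(\log\log\log N)}$. In particular, there is no polynomial-time approximation scheme, already with two actions per player.

For two players, the corresponding question is well understood. Maximizing welfare over exact equilibria is NP-hard \citep{GZ}. If small deviation gains are tolerated, each player needs to randomize over only logarithmically many actions, and the search of \citet{LMM} takes time $N^{O(\log N)}$. \citet{HK} showed that a polynomial-time algorithm would find planted cliques. \citet{BKW} proved a nearly matching lower bound under the Exponential Time Hypothesis, and \citet{DFS} extended it to other constraints on the equilibrium. \citet{Rub} obtained a similar bound for unconstrained search from a hypothesis on the class PPAD.

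With many players, the table is so large that the search becomes almost polynomial. \citet{BBP} showed that probabilities that are multiples of $1/k$ suffice, with $k$ of order $\log n+\log m$. This gives the running times $N^{O(\log\log\log N)}$ for fixed $m$ and $N^{O(\log\log N)}$ for $m$ polynomial in $n$. Their sampling argument also preserves welfare. Such exponents look like artifacts of a union bound, and, to our knowledge, no superpolynomial lower bound was known in either case for a constant error. We show that both exponents are optimal for the welfare problem.

The case of fixed $m$ presents an obstacle that is absent with two players. The reductions for two players let a mixed strategy list the pieces of a satisfying assignment, one piece per action. A player with two actions has no room for such a list. Yet a superpolynomial lower bound requires an unbounded number of bits per player. These bits must be stored in the digits of probabilities, while payoffs depend on a single draw from each player.

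We store the bits in the Hadamard transform of the probabilities. The transform of the realized actions is then the stored signal plus nearly Gaussian noise, and averages of many digits can be recovered by deconvolution. This works only if the noise is really there. Players could resolve some of their randomization in advance and fool the deconvolution. Our main technical result, Proposition~\ref{encode}, shows that linearly many tests suffice to detect this. Proposition~\ref{game} turns tests into payoffs, and Theorem~\ref{main} follows.

Several ingredients have a history. Deconvolution by dividing characteristic functions is standard in statistics \citep{SC}, and \citet{JC} estimate a noise variance from a transform evaluated at a slowly growing argument. We keep probabilities feasible with the discrepancy theorem of \citet{Spe}; discrepancy was brought into the study of many-player equilibria by \citet{AB}. Proposition~\ref{many}, on polynomially many actions, adapts the lists of \citet{AIM} and \citet{BKW} and the subset-guessing game of \citet{Alt}.

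Section~\ref{sec:example} explains the encoding with two actions. Section~\ref{sec:model} states the problem and the main result. Section~\ref{sec:disc} treats polynomially many actions and describes what our results leave open. Section~\ref{sec:proofs} contains the proofs of the propositions.

\section{Motivating Example}\label{sec:example}

This section is informal, and no proof relies on it. Suppose $r$ players independently choose signs $X_1,\dots,X_r$ with means $\mu_1,\dots,\mu_r$. Let $H$ be an $r\times r$ matrix of signs with orthogonal rows. An observer sees one realization and computes
\[Y=HX/\sqrt r.\]
Each $Y_j$ is approximately normal. Its mean $z_j$ is the $j$th coordinate of $H\mu/\sqrt r$. Its variance is $v=1-\|\mu\|^2/r$, the same for every $j$.

Suppose first that the observer knows $v$. Then $e^{\omega^2v/2}\cos(\omega Y_j)$ is a nearly unbiased estimate of $\cos(\omega z_j)$. Geometrically spaced frequencies $\omega$ read successive digits of $z_j$. There are on the order of $\log\log r$ such frequencies below $(\log r)^{1/5}$, and for all of them the estimate has size $r^{o(1)}$. A single estimate is therefore useless, but an average of about $r$ of them is very accurate. The observer learns no digit. Still, if the digits represent a truth assignment, the observer can estimate the fraction of clauses that it violates.

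The players need not supply the variance that the observer expects. They could play a pure profile, so that $v=0$. Indeed, the probability of passing any one test is maximized at a pure profile. No single test can make them randomize.

Many tests can. For each $j$, let one test check that $Y_j$ is not large. An honest profile passes each of these with high probability, although it is unlikely to pass all of them at once. Conversely, a profile that passes each of them with some fixed positive probability has all means $z_j$ bounded. For bounded means,
\[\E\,e^{tY_j}\approx e^{tz_j+t^2v/2}=e^{t^2v/2+O(t)}.\]
For large $t$, the variance dominates. The average of the $e^{tY_j}$ thus reveals $v$ up to an error $O(1/t)$, and this average is still concentrated when $t$ is somewhat below $\sqrt{\log r}$. That precision is enough for the deconvolution. Each test costs only a constant number of additional players.

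\section{Environment and Main Result}\label{sec:model}

A \emph{game} has $n$ players, $m\geq2$ actions per player, and rational payoffs $u_i:[m]^n\to[0,1]$, listed in a table with $N=nm^n$ entries. Payoffs extend to profiles $x$ of independent mixed strategies by taking expectations. A profile is an \emph{$\varepsilon$-equilibrium} if no player can gain more than $\varepsilon$ by deviating. Its \emph{welfare} is $W(x)=\frac1n\sum_i u_i(x)$. Logarithms are natural unless a base is indicated, and upper bounds on time omit polynomial factors in the bit length of the payoffs.

We first record the upper bound. It is the result of \citet{BBP}, with welfare included.

\begin{prop}\label{upper}
Let $\varepsilon>0$ and $k=\lceil2\varepsilon^{-2}\log(5nm)\rceil$. For every Nash equilibrium $x$, there is an $\varepsilon$-equilibrium $y$ whose probabilities are multiples of $1/k$ and for which $W(y)\geq W(x)-\varepsilon$. The best $\varepsilon$-equilibrium of this form can be found in time
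\[\operatorname{poly}(N,k)\cdot\min\big\{(k+1)^{(m-1)n},\,m^{kn}\big\}.\]
\end{prop}

Our lower bound concerns a much less demanding task. Fix a rational $\theta\in(0,1/2)$. A game is \emph{good} if it has an exact Nash equilibrium with welfare at least $1-\theta$. It is \emph{bad} if every $(1-\theta)$-equilibrium has welfare at most $\theta$. An algorithm with the guarantee of Proposition~\ref{upper} distinguishes good from bad games whenever $\varepsilon<1-2\theta$.

In a \emph{$D$-formula}, every clause is a disjunction of at most three literals on distinct variables, and every variable occurs in at least one and at most $D$ clauses. A formula with $M$ clauses is \emph{$\gamma$-unsatisfiable} if every assignment violates at least $\gamma M$ of them. We use the hypothesis of \citet{Din} and \citet{MR}.

\medskip\noindent\textbf{Gap-ETH.} \emph{There are constants $D$, $\gamma>0$ and $\kappa>0$ such that no algorithm distinguishes satisfiable from $\gamma$-unsatisfiable $D$-formulas with $M$ clauses in time $O(2^{\kappa M})$.}
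\medskip

\begin{rem}
The hypothesis is often stated without the bound on occurrences. The linear-size reduction of \citet{PY} shows that this makes no difference. Our reductions are deterministic, so the randomized version of the hypothesis gives the same lower bounds for randomized algorithms.
\end{rem}

We pass from formulas to games through an intermediate object. A \emph{test system} consists of $q$ \emph{senders} with $m$ actions each and a list of at most $3q(m-1)$ subsets of $[m]^q$, called \emph{alarms}. Let $\eta=\theta/4$. A mixed profile of the senders is \emph{quiet} if every alarm has probability at most $\eta$. It is \emph{exposed} if some alarm has probability at least $1-\eta$.

\begin{prop}\label{game}
There is an integer $C$, depending only on $\theta$, such that every test system yields a game with $n=Cq$ players and $m$ actions with the following properties. If some profile is quiet, the game is good. If every profile is exposed, the game is bad. Each payoff takes one of the values $0,\eta,1$ and is computed by evaluating at most one alarm.
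\end{prop}

The next result carries the weight of the argument. It stores on the order of $m\log\log q$ variables per sender.

\begin{prop}\label{encode}
Fix $D$, $\gamma$ and $\eta$. There is a constant $C_1$ such that, for every fixed $m\geq2$ and all sufficiently large $M$, every $D$-formula with $M$ clauses yields a test system with
\[q=M^{1-o(1)}\qquad\text{and}\qquad mq\log\log q\leq C_1M.\]
If the formula is satisfiable, some profile is quiet. If it is $\gamma$-unsatisfiable, every profile is exposed. The alarms can be listed and evaluated in time polynomial in $M$.
\end{prop}

\begin{thm}\label{main}
Assume Gap-ETH. For every $\theta$, there is a $c>0$ such that, for every fixed $m\geq2$, no algorithm distinguishes good from bad games with $n$ players and $m$ actions in time $O\big((\log n)^{cmn}\big)$.
\end{thm}

\begin{proof}
Apply Propositions~\ref{encode} and~\ref{game} to a formula with $M$ clauses. Satisfiable formulas give good games, and $\gamma$-unsatisfiable formulas give bad games. For large $M$, we have $mn\log\log n\leq2CC_1M$. Hence $n=o(M)$, and the whole table can be written down in time $2^{o(M)}$. With $c=\kappa/(4CC_1)$, the supposed algorithm would then take time $O(e^{\kappa M/2})$. This contradicts Gap-ETH.
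\end{proof}

Proposition~\ref{upper} gives time $(\log n)^{(m-1+o(1))n}$ for fixed $m$ and $\varepsilon$. The complexity is therefore $(\log n)^{\Theta(mn)}$, with implied constants independent of $m$. Since $\log N$ is of order $n$ for fixed $m$, this is $N^{\Theta(\log\log\log N)}$.

\section{Discussion}\label{sec:disc}

When the number of actions is polynomial in the number of players, Proposition~\ref{upper} gives time $e^{O(n\log^2n)}=N^{O(\log\log N)}$. This is optimal as well.

\begin{prop}\label{many}
Assume Gap-ETH. For every $\theta$ and every rational $\alpha>0$, there is a $c>0$ such that no algorithm distinguishes good from bad games with $n$ players and $m=\lceil n^\alpha\rceil$ actions in time $O\big(N^{c\log\log N}\big)$.
\end{prop}

The proof is simpler than that of Theorem~\ref{main}. A player now has enough actions to hold a list, and another player has enough actions to name any part of the list that is being neglected.

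The lower bounds do not depend on the choice of welfare as the objective. In our games, a sender receives payoff $1$ in the equilibrium of the satisfiable case, and at most $\theta/2$ in every $(1-\theta)$-equilibrium of the unsatisfiable case. Maximizing the payoff of one given player is thus equally hard. The bounds also cover well-supported approximate equilibria, since this notion lies between exact and approximate equilibrium.

The difficulty lies entirely in selecting among equilibria. Each of our games has a pure equilibrium that is easy to find: fix the senders' actions and let the players who check them best respond. Our results therefore give no lower bound for finding an arbitrary approximate equilibrium.

We leave two questions open. First, our tests estimate the fraction of violated clauses and cannot notice a single violation. This is why we assume Gap-ETH. The known reductions from exact satisfiability to a constant gap increase the size by a polylogarithmic factor, which is more than the factor $\log\log n$ that we gain. We do not know whether the ordinary Exponential Time Hypothesis suffices. Second, we do not determine the exponent when $m$ is unbounded but subpolynomial in $n$.

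\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{upper}]
For each player $i$, draw independent actions $a_i^t$, $t\in\mathbb Z_k$, from $x_i$, and let $y_i$ be their empirical distribution. For $f:[m]^n\to[0,1]$, the expectation $f(y)$ is the average over $\sigma\in\mathbb Z_k^n$ of
\[\frac1k\sum_{t\in\mathbb Z_k}f\big(a_1^{t+\sigma_1},\dots,a_n^{t+\sigma_n}\big).\]
For each $\sigma$, this is a mean of $k$ independent variables in $[0,1]$ with expectation $f(x)$. Hoeffding's lemma and Jensen's inequality give $\E\,e^{\lambda(f(y)-f(x))}\leq e^{\lambda^2/(8k)}$ for all real $\lambda$. So $|f(y)-f(x)|>\varepsilon/2$ has probability at most $2e^{-k\varepsilon^2/2}\leq2/(5nm)$. Apply this to the $n$ payoffs $u_i$ and the $nm$ deviation payoffs $u_i(a,\cdot)$. With positive probability, all of them change by at most $\varepsilon/2$, and then $y$ is as required. Each player has at most $\min\{(k+1)^{m-1},m^k\}$ strategies of the given form, so we can try all profiles.
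\end{proof}

\begin{proof}[Proof of Proposition~\ref{game}]
Choose $R_0$ with $(1-\theta/2)^{R_0}\leq\theta/2$, and let $C=\lceil6R_0/\theta\rceil$. Adding empty alarms if necessary, split the alarms into $3q$ lists of length $m-1$. Assign $R_0$ \emph{inspectors} to each list. An inspector either passes or names an alarm on the list. Passing pays $\eta$. Naming an alarm pays $1$ if the senders' action profile belongs to it, and $0$ otherwise. Add \emph{bystanders} until there are $Cq$ players. Senders and bystanders receive $1$ if all inspectors pass, and $0$ otherwise. The inspectors make up at most a fraction $\theta/2$ of the players.

Let the senders play a quiet profile and let all inspectors pass. Passing is a best reply, and the other players cannot affect their own payoffs. This is a Nash equilibrium with welfare at least $1-\theta/2$.

Now suppose every profile is exposed, and consider a $(1-\theta)$-equilibrium. Some alarm has probability at least $1-\eta$. An inspector who can name it and who passes with probability $p$ has a deviation that gains at least $p(1-2\eta)$. Hence
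\[p\leq\frac{1-\theta}{1-\theta/2}\leq1-\theta/2.\]
There are $R_0$ such inspectors, and they act independently. So all inspectors pass with probability at most $\theta/2$, and welfare is at most $\theta/2+\theta/2$.
\end{proof}

The remaining two proofs begin in the same way. A variable of a $D$-formula shares clauses with at most $2D$ other variables. We can therefore color the at most $3M$ variables greedily with $Q=2D+1$ colors so that the variables in each clause have distinct colors. There is one \emph{team} of $r$ senders for each color, and $q=Qr$.

We use two published results. The theorem of \citet{Spe} provides an absolute constant $K$, which we take to be an integer at least $2$, such that for every $r\times r$ matrix $A$ with entries in $[-1,1]$ there is a $\sigma\in\{-1,1\}^r$ with $\|A\sigma\|_\infty\leq K\sqrt r$. The Efron--Stein inequality \citep{ES,Ste} says that a function $Z$ of finitely many independent variables satisfies $\Var Z\leq\frac12\sum_k\E(Z-Z^{(k)})^2$, where $Z^{(k)}$ is obtained by redrawing the $k$th variable independently.

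\subsection*{Readings}

Let $s=\lfloor m/2\rfloor$. Identify a sender's actions with the vectors $\pm e_1,\dots,\pm e_s$ in $\mathbb R^s$; if $m$ is odd, the last action is a copy of $e_1$. Let $r$ be a power of two, and let $H$ be the $r\times r$ Walsh--Hadamard matrix. Its entries are $\pm1$, and $H/\sqrt r$ is orthogonal. If the senders of a team choose the vectors $X_1,\dots,X_r$, the team's \emph{readings} are
\[Y_{j,h}=\frac1{\sqrt r}\sum_{k=1}^rH_{jk}X_{k,h},\qquad j\in[r],\ h\in[s].\]
We suppress the team from the notation. Under a mixed profile, $Y_{j,h}$ has some mean $z_{j,h}$ and the variance
\[v_h=\frac1r\sum_k\Var X_{k,h}\leq1,\]
which does not depend on $j$. Different teams have independent readings. All asymptotic estimates below are for $r\to\infty$ with $m$ fixed, and they are uniform over formulas and profiles.

\begin{lem}\label{mgf}
For complex $\lambda$ with $|\lambda|\leq\log r$,
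\[\E\,e^{\lambda Y_{j,h}}=\exp\big(\lambda z_{j,h}+\lambda^2v_h/2+O(|\lambda|^3/\sqrt r)\big).\]
\end{lem}

\begin{proof}
The reading is a sum of $r$ independent variables $\xi$ with $|\xi|\leq r^{-1/2}$. Taylor expansion gives $\E\,e^{\lambda\xi}=\exp\big(\lambda\E\xi+\lambda^2\Var\xi/2+O(|\lambda|^3r^{-3/2})\big)$. Multiply these identities.
\end{proof}

\begin{lem}\label{var}
Let $Y$ be the vector of all $Qrs$ readings, and let $G$ be twice continuously differentiable. Let $S$ be the maximum of $\sum_{a,a'}|\partial_a\partial_{a'}G(y)|$ over all $y$ with $\|y-Y\|_\infty\leq2/\sqrt r$. Then
\[\Var G(Y)\leq4\,\E\|\nabla G(Y)\|^2+\frac{4Q}r\,\E S^2.\]
\end{lem}

\begin{proof}
Replacing the action $X_k$ of one sender by $X_k'$ changes the reading $Y_{j,h}$ of that sender's team by $H_{jk}(X'_{k,h}-X_{k,h})/\sqrt r$, which is at most $2/\sqrt r$ in absolute value. The resulting change in $G$ is
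\[\sum_h(X'_{k,h}-X_{k,h})\,g_{k,h},\qquad g_{k,h}=\frac1{\sqrt r}\sum_jH_{jk}\,\partial_{j,h}G(Y),\]
up to an error of at most $2S/r$. Since $\|X_k'-X_k\|\leq2$, half the square of the change is at most $4\sum_hg_{k,h}^2+4S^2/r^2$. By orthogonality, the sum of $g_{k,h}^2$ over all $Qr$ senders and all $h$ is $\|\nabla G(Y)\|^2$. Now apply the Efron--Stein inequality.
\end{proof}

\subsection*{The two reductions}

\begin{proof}[Proof of Proposition~\ref{encode}]
\emph{Parameters.} Choose an even integer $\Lambda\geq4$ with $\big(\pi/(2\Lambda-2)\big)^2\leq\gamma/8$ and an integer $B\geq1+\eta^{-1/2}$. Set
\[b=\Big\lfloor\frac{\log\log r}{5\log\Lambda}\Big\rfloor,\qquad
\delta=\frac1{Ks},\qquad v_0=\frac1s-\frac{\delta^2}2,\qquad t=(\log r)^{9/20},\]
and let $\omega_\ell=2\pi\Lambda^{\ell-1}/\delta$ for $\ell\in[b]$. Then $0<\delta\leq1/2$, $0<v_0\leq1$, and $\omega_\ell=O((\log r)^{1/5})$. Consequently,
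\begin{equation}\label{scales}
\omega_\ell^2/t=o(1),\qquad e^{\omega_\ell^2}=r^{o(1)},\qquad e^{t^2}=r^{o(1)}.
\end{equation}
Let $r\geq4$ be the smallest power of two with $srb\geq6M$. For large $M$, minimality gives $srb\leq24M$. So $q=M^{1-o(1)}$. Since $m\leq3s$ and $\log\log q\leq20b\log\Lambda$ for large $r$, we also have $mq\log\log q\leq1440\,QM\log\Lambda$, with a constant that does not depend on $m$.

Give each variable its own address $(j,h,\ell)\in[r/2]\times[s]\times[b]$ in the team of its color. There are enough addresses, since $srb/2\geq3M$.

\emph{Alarms.} For a variable with address $(j,h,\ell)$, define
\[P=\frac{1-e^{\omega_\ell^2v_0/2}\cos(\omega_\ell Y_{j,h})}2.\]
To a negative literal on this variable, attach the factor $P$; to a positive literal, attach $1-P$. Let $F$ be the average over the $M$ clauses of the product of their factors. For each team and each $h$, let
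\[L_h=\frac1r\sum_{j=1}^re^{tY_{j,h}},\qquad\tau=e^{t^2v_0/2-t}.\]
Note that $\tau\geq1$ for large $r$. The alarms are the following events.
\begin{itemize}
\item[(A1)] $|Y_{j,h}|\geq B$, one alarm for each reading.
\item[(A2)] $L_h\leq\tau$, one alarm for each team and each $h$.
\item[(A3)] $F\geq\gamma/2$.
\end{itemize}
Their number is $Qrs+Qs+1\leq3q(m-1)$. To make (A2) and (A3) computable in polynomial time, evaluate $L_h-\tau$ and $F$ with additive error at most $1/r$. The estimates below have enough slack to be unaffected by this.

\emph{The mean and variance of $F$.} By \eqref{scales}, each clause's product and its first two derivatives are bounded by $r^{o(1)}$. A reading enters at most $Db$ clauses, and $M\geq r/24$. Hence $\|\nabla F\|^2\leq Qrs\,(Db\,r^{o(1)}/M)^2\leq r^{-1+o(1)}$, and $S\leq r^{o(1)}$ in Lemma~\ref{var}. Therefore,
\begin{equation}\label{varF}
\Var F\leq r^{-1+o(1)}\quad\text{under every profile.}
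\end{equation}

Call a profile \emph{noisy} if $v_h\geq v_0-(4B+4)/t$ for every team and every $h$. For a noisy profile, \eqref{scales} gives $\omega_\ell^2(v_0-v_h)\leq o(1)$. Lemma~\ref{mgf}, applied with the imaginary argument $\lambda=\mathrm i\omega_\ell$, then shows that $\E P=p+o(1)$, where
\begin{equation}\label{prob}
p=\frac{1-\rho\cos(\omega_\ell z_{j,h})}2,\qquad
\rho=\min\big\{1,e^{\omega_\ell^2(v_0-v_h)/2}\big\}.
\end{equation}
The number $p$ lies in $[0,1]$. Consider the random assignment that makes each variable true independently with its probability $p$, and let $\phi$ be the expected fraction of clauses that it violates. The factors of a clause come from different teams and are thus independent. It follows that
\begin{equation}\label{meanF}
\E F=\phi+o(1)\quad\text{under every noisy profile.}
\end{equation}

\emph{Satisfiable formulas.} Fix a satisfying assignment, a team, and $h\in[s]$. For $j\leq r/2$, let $\beta_1,\dots,\beta_b\in\{0,1\}$ be the truth values at the addresses $(j,h,1),\dots,(j,h,b)$, with $0$ at unused addresses. Set
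\[\zeta_j=\frac\delta2\sum_{\ell=1}^b\beta_\ell\Lambda^{1-\ell}\in[0,\delta],\qquad
\zeta_{j+r/2}=\sqrt{\delta^2-\zeta_j^2}.\]
Since $\Lambda$ is even, $\omega_\ell\zeta_j$ is within $\pi/(\Lambda-1)$ of $\pi\beta_\ell$ modulo $2\pi$. By the choice of $\Lambda$,
\begin{equation}\label{digit}
\Big|\frac{1-\cos(\omega_\ell\zeta_j)}2-\beta_\ell\Big|\leq\gamma/8.
\end{equation}
Spencer's theorem, applied to the matrix with entries $H_{jk}\zeta_j/\delta$, gives signs $\sigma_j$ such that
\[\mu_{k,h}=\frac1{\sqrt r}\sum_{j=1}^rH_{jk}\sigma_j\zeta_j\]
satisfies $|\mu_{k,h}|\leq K\delta=1/s$ for all $k$. Having done this for each $h$, let sender $k$ play $\pm e_h$ with probability $(1/s\pm\mu_{k,h})/2$. These probabilities are nonnegative and sum to one. By orthogonality,
\[z_{j,h}=\sigma_j\zeta_j,\qquad v_h=\frac1s-\frac1r\sum_j\zeta_j^2=v_0.\]
We show that this profile is quiet.

Since $|z_{j,h}|\leq1/2$, Chebyshev's inequality bounds the probability of each alarm (A1) by $(B-1)^{-2}\leq\eta$.

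For (A2), Lemma~\ref{mgf} gives $\E L_h\geq(1-o(1))e^{t/2}\tau$ and $\E\,e^{2tY_{j,h}}\leq r^{o(1)}$. The second bound implies
\[\E\|\nabla L_h\|^2=\frac{t^2}{r^2}\sum_j\E\,e^{2tY_{j,h}}\leq r^{-1+o(1)}\]
and, by convexity, $\E L_h^2\leq r^{o(1)}$. For $G=L_h$, we have $S\leq t^2e^{2t/\sqrt r}L_h$. Lemma~\ref{var} therefore gives $\Var L_h\leq r^{-1+o(1)}$, and each alarm (A2) has probability $o(1)$.

Finally, the profile is noisy with $\rho=1$ in \eqref{prob}. The cosine is even, so the signs $\sigma_j$ do not affect $p$. Every clause contains a true literal, and by \eqref{digit} the random assignment makes this literal false with probability at most $\gamma/8$. Thus $\phi\leq\gamma/8$. By \eqref{varF} and \eqref{meanF}, (A3) has probability $o(1)$.

\emph{$\gamma$-unsatisfiable formulas.} Consider any profile. If $|z_{j,h}|\geq2B$ for some reading, Chebyshev's inequality shows that its alarm (A1) has probability at least $1-B^{-2}\geq1-\eta$. So assume that all means are below $2B$ in absolute value.

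If the profile is not noisy, some team has $v_h<v_0-(4B+4)/t$ for some $h$. By Lemma~\ref{mgf},
\[\E L_h\leq(1+o(1))\,e^{2Bt+t^2v_0/2-(2B+2)t}=(1+o(1))\,e^{-t}\tau.\]
By Markov's inequality, the corresponding alarm (A2) has probability $1-o(1)$.

If the profile is noisy, \eqref{meanF} applies. Every assignment violates at least $\gamma M$ clauses, so $\phi\geq\gamma$. By \eqref{varF}, (A3) has probability $1-o(1)$. In all three cases, the profile is exposed for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many}]
Let $\alpha'=\min\{\alpha,1\}$, $\beta=\gamma/(8QD)$, and $R=\lceil\beta^{-1}\log(1/\eta)\rceil$. Set
\[d=\Big\lfloor\frac{\alpha'\log_2r}{2R}\Big\rfloor,\qquad b=\Big\lfloor\frac{\alpha'\log_2r}{10}\Big\rfloor,\]
and let $r$ be the smallest multiple of $R$ with $rdb\geq3M$. For large $M$, we have $rdb\leq4M$. Let $n=Cq$ with $C$ from Proposition~\ref{game}, and let $m=\lceil n^\alpha\rceil\geq r^{\alpha'}$.

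Each sender has $d$ \emph{slots}, and each slot has room for $b$ variables. Place every variable in a slot of a sender in the team of its color. An action selects a slot and announces truth values for its variables. At most $d2^b\leq m$ actions are needed, and the others are copies of a fixed one.

Partition the senders into groups of size $R$. For each group and each set $A$ of at least $\beta Rd$ of its $Rd$ slots, one alarm is the event that no slot in $A$ is selected. This makes at most $2^{Rd}\leq m-1$ alarms per group. One last alarm is the event that all variables of some clause are announced, with values that violate the clause. The total is at most $3q(m-1)$.

If the formula is satisfiable, let each sender select a uniformly random slot and announce the values of a fixed satisfying assignment. The last alarm never occurs. The alarm of a set $A$ has probability at most $e^{-|A|/d}\leq e^{-\beta R}\leq\eta$. So the profile is quiet.

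Let the formula be $\gamma$-unsatisfiable, and consider any profile. Call a slot \emph{light} if it is selected with probability at most $\eta/(Rd)$. If some group has at least $\beta Rd$ light slots, the alarm of this set has probability at least $1-\eta$. Otherwise, there are at most $\beta Qrd$ light slots in all, and their variables occur in at most $\beta QrdbD\leq\gamma M/2$ clauses.

For each slot that is not light, take its most likely announcement. This announcement is made with probability at least $\eta/(Rd2^b)\geq r^{-1/9}$. Extend these values to an assignment of all variables. It violates at least $\gamma M/2$ clauses that involve no light slot. Each sender is involved in at most $Ddb$ clauses, so we can greedily choose at least
\[\frac{\gamma M}{6Ddb}\geq\frac{\gamma r}{24D}\]
of these violated clauses with pairwise disjoint sets of senders. The variables of a clause belong to different senders. Each chosen clause therefore sets off the last alarm with probability at least $r^{-1/3}$, independently of the others. That alarm has probability at least $1-e^{-\gamma r^{2/3}/(24D)}$, and the profile is exposed for large $M$.

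Now apply Proposition~\ref{game}. We have $n\log^2n=\Theta(M)$ and $\log N=\Theta(n\log n)=o(M)$. So the table can be written down in time $2^{o(M)}$, and $\log N\cdot\log\log N=O(M)$. For sufficiently small $c$, an algorithm running in time $O(N^{c\log\log N})$ would contradict Gap-ETH.
\end{proof}

\end{document}
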